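# The crest of a highest Whitham-type wave: complete asymptotics for every order $0<s<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Highest waves of Whitham-type equations with dispersion of order $-s$ have a cusp of type $|x|^s$. Lien recently found the leading asymptotics of all their derivatives, for even, locally monotone waves and $s\in[0.35,1)$, by a computer-assisted argument. We prove this for every $s\in(0,1)$, without evenness, monotonicity or computer assistance. We then obtain an expansion to all orders that can be differentiated termwise. For a quadratic nonlinearity the first correction is $a|x|^{z_0}$, where $z_0\in(1,2-s)$ solves an explicit transcendental equation. We show that $a<0$ for the highest waves of the Whitham and fractional KdV equations, so the resulting rate of convergence is optimal.

## 1. Introduction

Fix $s\in(0,1)$ and put
$$H(x)=|x|^{s-1},\qquad \beta=\tfrac12B(s,s)=\frac{\Gamma(s)^2}{2\Gamma(2s)}.$$
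Let $\varphi$ be a highest travelling wave of $\phi_t+(K*\phi+N(\phi))_x=0$ with a crest at $0$. After normalisation, $u=\varphi(0)-\varphi$ solves
$$F(u(x))=\int_{\mathbb R}\big(K(x-y)-K(y)\big)u(y)\,dy .\tag{1}$$
If $N(\phi)=\phi^2$, then $F(t)=t^2$. We assume the following throughout.

**(F)** $F$ is smooth near $0$, and $F(t)=t^2+O(t^3)$.

**(K)** $K=CH+R$ with $C>0$. The kernel $K$ is even, and it is smooth and convex on $(0,\infty)$. For each $n\ge1$, $K^{(n)}\in L^1(1,\infty)$ and $R^{(n)}(x)=O(x^{s+1-n})$ as $x\downarrow0$.

**(U)** $u\not\equiv0$ is a bounded, continuous, nonnegative solution of (1) with $u(0)=0$. If $s\le1/3$, we also assume that either $0$ is an isolated zero of $u$, or $u\in C^\alpha_{\rm loc}$ on a punctured neighbourhood of $0$ for some $\alpha>1/3$.

The main examples of (K) are:

- the Whitham kernel, $\hat K=\sqrt{\tanh\xi/\xi}$, for which $s=\frac12$, $C=(2\pi)^{-1/2}$ and $R$ is analytic [EW];
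- the homogeneous kernel, $\hat K=|\xi|^{-s}$, for which $R=0$;
- the Bessel kernel, $\hat K=(1+\xi^2)^{-s/2}$.

Highest waves for these kernels were constructed in [EW, TWW], [HX] and [Ø], respectively.

### Previous results

Ehrnström, Mæhlen and Varholm [EMV] proved
$$\lim_{x\downarrow0}\frac{u^{(n)}(x)}{x^{s-n}}=C\beta\, s(s-1)\cdots(s-n+1)\tag{2}$$
for $s=\frac12$ and $n=0,1$, when $u$ is even and increasing just to the right of $0$. They note that their method fails below some $s_0\approx1/3$, and that a new idea is required there.

The best general result is due to Lien [L]. It gives (2) for all $n$ when $s\in[0.35,1)$. It assumes that $F(t)=t^2$, that $R$ is analytic, and that $K$ is positive, convex on $(0,\infty)$ and exponentially decaying with all its derivatives. The solution must be even, periodic or solitary, smooth between crests, and increasing just to the right of $0$. These hypotheses imply ours. Lien's induction on $n$ works for every $s$; the restriction comes from the case $n=0$, which uses interval arithmetic.

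Error terms are known for particular $2\pi$-periodic waves built by computer-assisted fixed point arguments. Enciso, Gómez-Serrano and Vergara [EGV] construct a convex Whitham wave with $u=C\beta|x|^{1/2}+O(|x|^{1+\eta})$ for some $\eta>0$. For the homogeneous kernel and each $s\in(0,1)$, Dahne [D] constructs a wave with $u=C\beta|x|^s+O(|x|^p)$ for some $p\in(s,1]$. The exponent $z_0$ below appears in the approximate solutions of both papers.

### New results

**Theorem 1.** *Let $s\in(0,1)$. Then $u$ is positive and smooth in a punctured neighbourhood of $0$, and for every $n\ge0$,*
$$\frac{d^n}{dx^n}\big(u(x)-C\beta|x|^s\big)=o(|x|^{s-n})\qquad(x\to0).$$
*In particular, (2) holds for all $s\in(0,1)$ and all $n$.*

To describe the further terms, define for integers $j\ge0$
$$m_j(z)=2\cos\frac{\pi s}2\;B(z+1,s)\,\frac{\sin\frac\pi2(z-j)}{\sin\frac\pi2(z+s-j)} .$$
This depends only on the parity of $j$. By Lemma 7, the equation $m_j(z)=2\beta$ has exactly one root $z_j$ in $(j,j+2-s)$, and
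$$1<z_0<2-s,\qquad z_{j+1}>z_j+1 .$$
Let $\Lambda$ be the set of nonempty finite sums, with repetition, of the numbers $z_j-s$. Unless $F(t)=t^2$, include $s$ among these generators. Then $\Lambda$ is a locally finite subset of $(0,\infty)$.

We write $f=\mathcal O(|x|^\gamma)$ if $f^{(n)}(x)=O(|x|^{\gamma-n})$ as $x\to0$ **for every** $n\ge0$. Put $\gamma_*=\infty$ if $R\in C^\infty(\mathbb R)$, as in [L], and $\gamma_*=2-s$ otherwise.

**Theorem 2.** *There are polynomials $Q^\pm_\lambda$ such that, for every $\gamma<\gamma_*$,*
$$u(\pm x)=C\beta x^s+\sum_{\lambda\in\Lambda,\ s+\lambda\le\gamma}x^{s+\lambda}Q_\lambda^\pm(\log x)+\mathcal O(x^\gamma)\qquad(x\downarrow0).$$
*If $u$ is even, only the $z_j$ with even $j$ are needed. If $F(t)=t^2$, there are $a\in\mathbb R$ and $\delta>0$ such that*
$$u(x)=C\beta|x|^s+a|x|^{z_0}+\mathcal O(|x|^{z_0+\delta}).\tag{3}$$

**Theorem 3.** *Let $F(t)=t^2$. Then $a<0$ in each of the following cases.*

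1. *$K$ is the homogeneous kernel.*
2. *$K$ is the Whitham or Bessel kernel, and $u$ is even, $P$-periodic and nondecreasing on $(0,P/2)$. Here $0<P\le\infty$, and $P=\infty$ means that no periodicity is imposed.*

Since $z_0$ is not an integer, in these cases the error in (2) has exact order $x^{z_0-s}$ for every $n$.

For the Whitham equation, $z_0=1.111\ldots$ (compare [EGV]). Thus every nonconstant bounded continuous wave $\varphi\le\mu/2$ of speed $\mu$ with $\varphi(0)=\mu/2$ satisfies
$$\varphi(x)=\frac\mu2-\sqrt{\frac\pi8}\,|x|^{1/2}-a|x|^{z_0}+\mathcal O(|x|^{z_0+\delta}).$$
We have $a<0$ for the periodic waves of [EW] and the solitary waves of [TWW]. In particular, the $o(|x|)$ remainder in the conjecture of Ehrnström and Wahlén, as stated in [EGV, Conjecture 1.1], holds for every highest wave.

We do not claim that the series in Theorem 2 converges. We also do not know whether the extra condition in (U) for $s\le1/3$ is necessary.

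### Method

We replace the inequalities between $\liminf$ and $\limsup$ used in [EMV, L] by a Weiss-type monotonicity formula [W] for the Caffarelli–Silvestre extension [CS]. Such formulas were used for Stokes waves in [VW] and for nonlocal sublinear equations in [T]. Theorem 2 uses the Mellin transform, as in Kondrat'ev's theory of corner singularities. Theorems 2 and 3 are analogues of results for the extreme Stokes wave by Amick and Fraenkel [AF] and McLeod [M], which followed a formal analysis by Grant [G].

## 2. Preliminaries

Replacing $u$, $K$, $F(t)$ by $u/C$, $K/C$, $C^{-2}F(Ct)$, we assume $C=1$. Write
$$\bar f(x)=\tfrac12\big(f(x)+f(-x)\big),\qquad D_xf(y)=f(y+x)+f(y-x)-2f(y),\qquad \Phi=D_1H .$$
Then $D_xH(\tau x)=x^{s-1}\Phi(\tau)$ for $x>0$, and $\Phi(\tau)=O(\tau^{s-3})$ at infinity. Direct integration gives $\int_0^\infty\Phi=0$. The even part of (1) is
$$\overline{F(u)}(x)=\int_0^\infty D_xK(y)\,\bar u(y)\,dy.\tag{4}$$

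### Regularity and localisation

Let $\mathcal C^\alpha$ be the Hölder–Zygmund spaces, with $\mathcal C^0=L^\infty$. We use the following standard fact.

**(S)** *If $k$ has compact support, $|k|\lesssim|x|^{s-1}$ and $|k'|\lesssim|x|^{s-2}$, then convolution with $k$ is bounded from $\mathcal C^\alpha$ to $\mathcal C^{\alpha+s}$ for all $\alpha\ge0$.*

Indeed, the differences $\Delta_\eta k=k(\cdot+\eta)-k$ satisfy $\|\Delta_\eta k\|_{L^1}\lesssim|\eta|^s$, and $\Delta_\eta^{n+1}(k*f)=\Delta_\eta k*\Delta_\eta^nf$.

The part of $K$ away from the origin contributes a smooth function to (1). So if $u\in\mathcal C^\alpha$ near a point, then $F(u)\in\mathcal C^{\alpha+s}$ near that point. By iteration, $u$ is smooth wherever it is positive and small.

Near $0$ we also have $|u(x)-u(x')|^2\lesssim|F(u(x))-F(u(x'))|$. Hence a Hölder exponent $\alpha$ for $u$ improves to any exponent below $\frac12\min(\alpha+s,1)$. Starting from $\alpha=0$, we reach every exponent below $\min(s,\frac12)$. Therefore, in all cases of (U),
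$$u\in C^\alpha_{\rm loc}\ \text{ on a punctured neighbourhood of }0,\ \text{ for some }\alpha\in(\tfrac13,1).\tag{5}$$

Let $0\le\chi\le1$ be a smooth even cutoff with small support in $(-1,1)$, equal to $1$ near $0$. Put $v=\chi u$, so that $F(v)\ge v^2/2$. By (1),
$$F(v)=K*v+h_0=H*v+h,\qquad h=h_0+R*v,\tag{6}$$
where $h_0$ is smooth near $0$. By (K), $R'$ is locally $C^s$ and $R''\in L^1_{\rm loc}$. Hence $h$ is $C^2$ near $0$. It is also bounded on $\mathbb R$, since $F(v)$ and $H*v$ are. Thus
$$\tilde h(x):=h(x)-h(0)-h'(0)x$$
satisfies $|\tilde h|\lesssim x^2$ on $\mathbb R$ and $|\tilde h'|\lesssim|x|$ near $0$.

### Growth at the crest

The first lemma adapts an argument of [EW].

**Lemma 4.** $v(x)\lesssim|x|^s$.

*Proof.* By (6), for $x>0$,
$$\overline{F(v)}(x)=x^s\int_0^\infty\Phi(\tau)\bar v(\tau x)\,d\tau+O(x^2).$$
For $\eta>0$ let $S=\sup_x v(x)(|x|+\eta)^{-s}<\infty$. Since $\int_0^\infty|\Phi|\max(1,\tau)^s\,d\tau<\infty$, we get
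$$v(\pm x)^2\lesssim Sx^s(x+\eta)^s+x^2\qquad(0<x\le1).$$
So $S^2\lesssim S+1$ uniformly in $\eta$. Let $\eta\to0$. ∎

**Lemma 5.** *It is impossible that $u(x)=o(|x|^s)$ as $x\to0$.*

*Proof.* For small $r$ put $A(r)=\int_0^r\overline{F(u)}(x)\,x^{-1-s}dx$. Lemma 4 gives $0\le A(r)\lesssim r^s$. By (4),
$$A(r)=\int_0^\infty k_r(y)\bar u(y)\,dy,\qquad k_r(y)=\int_0^rD_xK(y)\,x^{-1-s}dx .$$
Fubini's theorem applies for two reasons. For $y>r$ the integrand is nonnegative, by convexity. For $y<r$ we have $D_xR(y)=O(x^{1+s})$, so $\int_0^r|D_xK(y)|\,y^s\,dy\lesssim x^{2s}$.

Thus $k_r\ge0$ on $(r,\infty)$. For $y=tr$ with $0<t<1$,
$$k_r(y)=\frac1y\int_t^\infty\Phi+O(r)=\frac{2t^s+(1-t)^s-(1+t)^s}{sy}+O(r).$$
Since $(1+t)^s\le(1-t)^s+(2t)^s$, the numerator is at least $(2-2^s)t^s$. So $k_r(y)\gtrsim1/r$ when $r$ is small, and
$$A(r)\gtrsim \frac1r\int_0^r\bar u .$$

Suppose $u=o(|x|^s)$. Then
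$$A(r)-A(r/2)\le \frac{o(1)}r\int_{r/2}^r\bar u\le o(1)A(r).$$
Hence $A(r)\le2^{s/2}A(r/2)$ for all small $r$. Iterating gives $A(r)\lesssim2^{ks/2}(2^{-k}r)^s\to0$. Thus $u$ vanishes near $0$.

Let $I\ni0$ be the maximal open interval on which $u=0$. Differentiating (1) twice at $x\in I$ gives $\int K''(x-y)u(y)\,dy=0$. By (K), $K''\ge0$ away from $0$, and $K''(y)>0$ for $0<|y|<\eta_0$, for some $\eta_0>0$. So $u=0$ on $(x-\eta_0,x+\eta_0)$. This forces $I=\mathbb R$, contrary to (U). ∎

## 3. Proof of Theorem 1

### Step 1: the extension

For $y\ge0$ define
$$V(x,y)=\int_{\mathbb R}\big((x-\xi)^2+y^2\big)^{\frac{s-1}2}v(\xi)\,d\xi+h(0)+h'(0)x .$$
Direct differentiation gives $\operatorname{div}(y^{1-s}\nabla V)=0$ for $y>0$, and
$$y^{1-s}V_y(x,y)=-(1-s)\int_{\mathbb R}(1+\tau^2)^{\frac{s-3}2}v(x-y\tau)\,d\tau .$$
Hence, for a constant $d_s>0$,
$$\lim_{y\downarrow0}y^{1-s}V_y=-d_sv,\qquad V(\cdot,0)=F(v)-\tilde h.\tag{7}$$

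For $0<r\le1$ and $X=(x,y)$, put $v_r(x)=r^{-s}v(rx)$ and $V_r(X)=r^{-2s}V(rX)$. Then $V_r$ is the same potential formed from $v_r$, plus an affine function of $x$. Uniformly in $r$,
$$0\le v_r(x)\lesssim|x|^s,\qquad|V_r(x,0)|\lesssim|x|^{2s}+x^2.\tag{8}$$
We claim that on each half-disc $|X|\le L$, uniformly in $r$,
$$|V_r|\lesssim1,\qquad|\nabla V_r|\lesssim y^{s-1}.\tag{9}$$

The potential of $v_r\mathbf 1_{[-2L,2L]}$ satisfies these bounds, because $\int_{\mathbb R}(\xi^2+y^2)^{(s-2)/2}d\xi\lesssim y^{s-1}$. The remainder is smooth on the full disc and even in $y$. Its Hessian is bounded by a multiple of $\int_{2L}^\infty\xi^{2s-3}d\xi$, and by (8) the remainder is bounded on the diameter $y=0$. Therefore its gradient at the origin is bounded, and so is its $C^1$ norm on the disc. This proves (9).

Integrating (9) along vertical and horizontal segments shows that the $V_r$ are bounded in $C^s$ on compact subsets of the closed half-plane.

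### Step 2: the monotonicity formula

Put
$$Z(t,\theta)=e^{-2st}V(e^t\cos\theta,e^t\sin\theta),\qquad\omega(\theta)=(\sin\theta)^{1-s}.$$
The equation for $V$ becomes
$$\omega\big(Z_{tt}+(1+3s)Z_t+2s(1+s)Z\big)+(\omega Z_\theta)_\theta=0.\tag{10}$$

**Lemma 6.** *For $t_2$ sufficiently negative, $\int_{-\infty}^{t_2}\int_0^\pi\omega Z_t^2\,d\theta\,dt<\infty$.*

*Proof.* Define
$$\mathcal E(t)=\int_0^\pi\omega\Big(\tfrac12Z_\theta^2-\tfrac12Z_t^2-s(1+s)Z^2\Big)d\theta .$$
By (9), the integrand is $O((\sin\theta)^{s-1})$ uniformly for $t\le0$. So $\mathcal E$ is bounded there.

Fix $t_1<t_2$ and put $r_i=e^{t_i}$. A superscript $\eta$ will denote mollification in $x$ at scale $\eta\ll r_1$. Let $Z^\eta$ and $\mathcal E^\eta$ be formed from $V^\eta$.

The functions $V^\eta_x$ and $y^{1-s}V_y^\eta$ are continuous up to $y=0$, and hence so is $Z^\eta_t$. By (7), with $r=e^t$, the function $\omega Z^\eta_\theta$ tends to $-d_sr^{-s}v^\eta(r)$ as $\theta\to0$, and to $d_sr^{-s}v^\eta(-r)$ as $\theta\to\pi$. Multiplying (10) for $Z^\eta$ by $Z^\eta_t$ and integrating gives
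$$\mathcal E^\eta(t_2)-\mathcal E^\eta(t_1)=(1+3s)\int_{t_1}^{t_2}\!\!\int_0^\pi\omega(Z_t^\eta)^2\,d\theta\,dt+d_s(I^\eta_++I_-^\eta),\tag{11}$$
where
$$I^\eta_\pm=\int_{r_1}^{r_2}r^{-s}v^\eta(\pm r)\,\partial_r\big(r^{-2s}V^\eta(\pm r,0)\big)\,dr .$$
As $\eta\to0$, the energies and the double integral converge, by (9) and dominated convergence. It remains to bound $\limsup_{\eta\to0}|I_\pm^\eta|$ independently of $t_1$. We treat $I_+^\eta$; the other term is identical.

Write
$$V^\eta(\cdot,0)=F(v^\eta)+\big[F(v)^\eta-F(v^\eta)\big]-\tilde h^\eta .$$

*The bracket.* We use the commutator estimate of Constantin, E and Titi [CET]. By (5) and Taylor's formula, the bracket is $O(\eta^{2\alpha})$ on $[r_1,r_2]$, while $(v^\eta)'=O(\eta^{\alpha-1})$. After an integration by parts, its contribution is $O(\eta^{3\alpha-1})$. This tends to $0$ for each fixed $r_1$.

*The term $\tilde h^\eta$.* In the limit it contributes at most a constant times $\int_0^{r_2}r^{1-2s}dr$.

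*The main term.* Put $G(w)=\int_0^w\tau F'(\tau)\,d\tau$. With $w=v^\eta(r)$,
$$r^{-s}w\,\partial_r\big(r^{-2s}F(w)\big)=\partial_r\big(r^{-3s}G(w)\big)+s\,r^{-3s-1}\big(3G(w)-2wF(w)\big).$$
Here $G(w)=O(w^3)$ and $3G(w)-2wF(w)=O(w^4)$. By Lemma 4, the limiting contribution is at most a constant times $1+\int_0^{r_2}r^{s-1}dr$.

Now let $\eta\to0$ and then $t_1\to-\infty$ in (11). ∎

### Step 3: the blow-up limits

Let $r_k\to0$. By Step 1, a subsequence of $V_{r_k}$ converges locally uniformly on the closed half-plane to some $V_*$. Rescaling translates $Z$ in $t$, so Lemma 6 shows that $V_*$ is homogeneous of degree $2s$.

By (7), $v_r^2-V_r(\cdot,0)\to0$ locally uniformly. Since $v_r\ge0$, it follows that
$$v_{r_k}\to v_*=c_+x_+^s+c_-x_-^s$$
locally uniformly, where $x_\pm=\max(\pm x,0)$ and $c_\pm\ge0$.

Let $\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. Then $\psi$ annihilates affine functions and $H*\psi$ is a Schwartz function. So $\int V_r(\cdot,0)\psi=\int v_r\,(H*\psi)$. By (8) we may pass to the limit, which gives
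$$\widehat{v_*^2}=\hat H\,\widehat{v_*}\quad\text{on }\mathbb R\setminus\{0\}.$$
For $\xi>0$ we have the classical formulas
$$\hat H(\xi)=2\Gamma(s)\cos\tfrac{\pi s}2\;\xi^{-s},\qquad\widehat{x_\pm^\lambda}(\xi)=\Gamma(\lambda+1)e^{\mp i\pi(\lambda+1)/2}\xi^{-\lambda-1}.$$
Since $\beta=\Gamma(s)\Gamma(s+1)/\Gamma(2s+1)$, we obtain
$$c_+^2e^{-i\pi s}-c_-^2e^{i\pi s}=2\beta\cos\tfrac{\pi s}2\,\big(c_+e^{-i\pi s/2}-c_-e^{i\pi s/2}\big).$$
The imaginary and real parts are
$$c_+^2+c_-^2=\beta(c_++c_-),\qquad(c_+-c_-)\big[(c_++c_--\beta)\cos\pi s-\beta\big]=0 .$$
The first equation gives $0\le c_++c_-\le2\beta$. As $|\cos\pi s|<1$, the bracket in the second is negative. Thus $c_+=c_-\in\{0,\beta\}$.

The bounded continuous curve $r\mapsto(v_r(1),v_r(-1))$ has a connected limit set as $r\to0$. It therefore converges to $(0,0)$ or to $(\beta,\beta)$. Lemma 5 excludes $(0,0)$. Hence $u(x)/|x|^s\to\beta$. In particular, $u$ is positive, and so smooth, in a punctured neighbourhood of $0$.

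### Step 4: derivatives

Put $F_r(t)=r^{-2s}F(r^st)$ and $K_r(x)=r^{1-s}K(rx)$. Let $\zeta$ be a cutoff with small support, equal to $1$ near $0$. By (6),
$$F_r(v_r)=(\zeta K_r)*v_r+b_r,\qquad b_r=\big((1-\zeta)K_r\big)*v_r+r^{-2s}h_0(r\,\cdot).$$
We have $|K_r^{(n)}(y)|\lesssim|y|^{s-1-n}$ for $|y|\le2/r$, and $v_r$ is supported in $|y|\le1/r$. By (8), for each $n\ge2$ the function $b_r^{(n)}$ is locally bounded, uniformly as $r\to0$. So is $b_r$ itself, by the equation, and hence so is $b_r'$.

On compact subsets of $\mathbb R\setminus\{0\}$, the functions $v_r$ are bounded above and away from zero for small $r$. Also $F_r(t)\to t^2$ in $C^\infty_{\rm loc}$. Thus the inverses of $F_r$ are uniformly smooth on the relevant range.

By (S), a uniform $\mathcal C^\alpha$ bound for $v_r$ near a compact set $J\not\ni0$ therefore gives a uniform $\mathcal C^{\alpha+s}$ bound on $J$. Iterating, $v_r$ is bounded in $C^n(J)$ for every $n$. So $v_r\to\beta|x|^s$ in $C^\infty_{\rm loc}(\mathbb R\setminus\{0\})$. Evaluating the derivatives at $x=\pm1$ proves Theorem 1. ∎

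## 4. The exponents

Let $\epsilon\in\{0,1\}$. For $-1<\operatorname{Re}z<-s$, the reflection formula gives
$$\begin{aligned}\int_0^\infty\big(|1-\tau|^{s-1}&+(-1)^\epsilon(1+\tau)^{s-1}\big)\tau^z\,d\tau\\&=B(z+1,s)+B(-z-s,s)+(-1)^\epsilon B(z+1,-z-s)\\&=B(z+1,s)\Big(1+\frac{\sin\pi z-(-1)^\epsilon\sin\pi s}{\sin\pi(z+s)}\Big)=m_\epsilon(z).\end{aligned}\tag{12}$$
For $\epsilon=0$, the integral equals $\int_0^\infty(\Phi+2\tau^{s-1}\mathbf 1_{\tau<1})\tau^z\,d\tau-2/(z+s)$. Analytic continuation then yields
$$\int_0^\infty\Phi(\tau)\tau^z\,d\tau=m_0(z)\qquad(-s<\operatorname{Re}z<2-s).\tag{13}$$

The definition shows that $m_0(s)=\beta$. In $\operatorname{Re}z>-1$, the poles of $m_\epsilon$ are simple and lie exactly at $z=j-s$, with $j\ge0$ and $j\equiv\epsilon\pmod2$. By Stirling's formula, $m_\epsilon(z)\to0$ as $|\operatorname{Im}z|\to\infty$, uniformly in vertical strips.

**Lemma 7.** *The zeros of $m_\epsilon-2\beta$ in $\operatorname{Re}z\ge0$ are real and simple. There is one, $z_j$, in $(j,j+2-s)$ for each $j\ge0$ with $j\equiv\epsilon\pmod2$, and there are no others. Moreover $m_j'(z_j)>0$, $z_0>1$ and $z_{j+1}>z_j+1$.*

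*Proof.* Put $w=z+\frac{1+s}2$ and $\ell_k=2k+\epsilon+\frac{1-s}2$. The duplication, reflection and product formulas for $\Gamma$ give
$$m_\epsilon(z)=2^{1-s}\Gamma(s)\cos\tfrac{\pi s}2\;\frac{\Gamma(\frac{\ell_0+w}2)\Gamma(\frac{\ell_0-w}2)}{\Gamma(\frac{\ell_0+s+w}2)\Gamma(\frac{\ell_0+s-w}2)}=c\prod_{k\ge0}\frac{1-w^2/(\ell_k+s)^2}{1-w^2/\ell_k^2},$$
with $c>0$.

Suppose $\operatorname{Re}w>0$ and $\operatorname{Im}w>0$, so that $\operatorname{Im}w^2>0$. The argument of the $k$-th factor is the angle under which the interval $[\ell_k^2,(\ell_k+s)^2]$ is seen from $w^2$. These intervals are disjoint subsets of $(0,\infty)$, so the angles have sum in $(0,\pi)$. Hence $\operatorname{Im}m_\epsilon(z)>0$.

It follows that, in $\operatorname{Re}z>-\frac{1+s}2$, the function $m_\epsilon$ is real only on the real axis. It also follows, from the local Taylor expansion, that $m_\epsilon'>0$ at real points of this half-plane other than poles. So $m_\epsilon$ increases from $-\infty$ to $\infty$ between consecutive poles $j-s$ and $j+2-s$. Since $m_\epsilon(j)=0$, this gives exactly one root there, and it lies in $(j,j+2-s)$.

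It remains to consider $[0,1-s)$ when $\epsilon=1$, and to locate $z_0$. Strict log-convexity of $\Gamma$ gives
$$\Gamma(1+s)^2<\Gamma(1)\Gamma(1+2s),\qquad\Gamma(2)\Gamma(1+2s)<\Gamma(1+s)\Gamma(2+s).$$
Therefore
$$m_0(1)=\frac2{s(1+s)}<2\beta=\frac{2\,\Gamma(1+s)^2}{s\,\Gamma(1+2s)}<\frac2s=m_1(0).$$
So $z_0>1$, and $m_1-2\beta$ has no zero in $[0,1-s)$.

Finally, $m_{j+1}(z+1)=\frac{z+1}{z+1+s}\,m_j(z)$. Thus $m_{j+1}(z_j+1)<2\beta$, which gives $z_{j+1}>z_j+1$. ∎

## 5. Proof of Theorem 2

### Step 1: the Mellin transform of the equation

Define
$$\mathcal M_\epsilon f(z)=\frac12\int_0^\infty\big(f(x)+(-1)^\epsilon f(-x)\big)x^{-z-1}dx .$$
Call a meromorphic function on a vertical strip *rapidly decreasing* if it is $O(|\operatorname{Im}z|^{-n})$ as $|\operatorname{Im}z|\to\infty$ for every $n$, locally uniformly in $\operatorname{Re}z$. Say that $f$ *has an expansion below $\gamma$* if there are polynomials $Q_\lambda^\pm$ such that
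$$f(\pm x)=\sum_{\lambda\in\Lambda,\ s+\lambda\le\gamma'}x^{s+\lambda}Q^\pm_\lambda(\log x)+\mathcal O(x^{\gamma'})\qquad\text{for all }\gamma'<\gamma .$$
We use the standard correspondence between expansions and poles (see [FGD]).

**(M)** *Let $f=\mathcal O(|x|^s)$ have compact support and be smooth away from $0$. Then $f$ has an expansion below $\gamma$ if and only if $\mathcal M_0f$ and $\mathcal M_1f$ continue to rapidly decreasing meromorphic functions on $0<\operatorname{Re}z<\gamma$ with poles only in $s+\Lambda$. Simple poles correspond to terms without logarithms.*

In one direction, subtract the cut-off terms of the expansion and integrate by parts. In the other, shift the contour in the inversion formula; rapid decrease allows differentiation under the integral.

By Theorem 1, we may shrink the support of $\chi$ so that $v$ is smooth away from $0$. Also $v=\mathcal O(|x|^s)$. Then $h=F(v)-H*v$ is smooth away from $0$, and $h^{(n)}=O(|x|^{s-1-n})$ at infinity.

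If $R$ is smooth, then $h$ is smooth at $0$ as well. In general, $\tilde h=\mathcal O(x^2)$. To see this, apply the identity
$$x\partial_x(f*g)=(x\partial_xf)*g+f*(x\partial_xg)+f*g$$
repeatedly to $R''*v$, using $(x\partial_x)^nR''\in L^1_{\rm loc}$ and $(x\partial_x)^nv\in L^\infty$.

The integral $\mathcal M_\epsilon h(z+s)$ converges for $-1<\operatorname{Re}z<-s$. Subtracting cut-off Taylor polynomials, we continue it to a rapidly decreasing meromorphic function on $-1<\operatorname{Re}z<\gamma_*$. Its poles are at most simple and lie at $z=j-s$ with $j\ge0$, $j\equiv\epsilon\pmod 2$. All these points are poles of $m_\epsilon$.

Define compactly supported functions $f,q=\mathcal O(|x|^s)$ by
$$v=\beta\chi|x|^s+f,\qquad F(v)=|x|^s\big(\beta^2\chi|x|^s+2\beta f+q\big).$$
Then $f=o(|x|^s)$, and near $0$,
$$q=|x|^{-s}\big(f^2+F(v)-v^2\big).\tag{14}$$
Let $J_\epsilon=\mathcal M_\epsilon(\chi|x|^s)$. Then $J_1=0$, while $J_0$ is rapidly decreasing and its only pole is a simple one at $z=s$.

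By (12) and Fubini's theorem, $\mathcal M_\epsilon(H*v)(z+s)=m_\epsilon(z)\mathcal M_\epsilon v(z)$ for $-1<\operatorname{Re}z<-s$. Transforming (6) and continuing analytically to $-1<\operatorname{Re}z<s$, we find
$$\mathcal M_\epsilon f=\frac{\mathcal M_\epsilon q}{m_\epsilon-2\beta}+E_\epsilon,\qquad E_\epsilon(z)=\frac{\beta(\beta-m_\epsilon(z))J_\epsilon(z)-\mathcal M_\epsilon h(z+s)}{m_\epsilon(z)-2\beta}.\tag{15}$$
The pole of $J_0$ cancels because $m_0(s)=\beta$. The poles of the numerator at $j-s$ cancel against those of the denominator. So, on $0<\operatorname{Re}z<\gamma_*$, the function $E_\epsilon$ is rapidly decreasing and has at most simple poles, located at the $z_j$ with $j\equiv\epsilon\pmod2$.

### Step 2: a power gain

Let $L^2_\sigma=L^2(\mathbb R,|x|^{-2\sigma-1}dx)$. Put
$$\sigma_0=s/2,\qquad\sigma_1=\min(1,3s/2)>s,\qquad Y=L^2_{\sigma_0}\cap L^2_{\sigma_1}.$$
By Lemma 7, the functions $(m_\epsilon-2\beta)^{-1}$ are holomorphic and bounded for $\sigma_0\le\operatorname{Re}z\le\sigma_1$. By Plancherel's theorem, these multipliers define a bounded operator $\mathcal T$ on each $L^2_{\sigma_i}$. The two operators agree on $C_c^\infty(\mathbb R\setminus\{0\})$, by a contour shift, and hence on $Y$, by density. Similarly, $(E_0,E_1)$ is the transform of a function $g\in Y$. Thus (15) says that
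$$f=\mathcal Tq+g\quad\text{in }L^2_{\sigma_0}.$$

For small $\eta$, write $q=bf+q_1$ with $b=|x|^{-s}f\,\mathbf 1_{|x|<\eta}$. By (14), $q_1=O(|x|^{2s})$, so $q_1\in Y$. Then
$$(I-\mathcal Tb)f=\mathcal Tq_1+g\in Y .$$
Since $\|b\|_\infty\to0$ as $\eta\to0$, we can make $I-\mathcal Tb$ invertible on both $L^2_{\sigma_0}$ and $Y$. Uniqueness in $L^2_{\sigma_0}$ gives $f\in Y$.

Consequently, on $\frac12\le|x|\le2$, the functions $r^{-s}f(rx)$ have $L^2$ norm $O(r^{\sigma_1-s})$. They are also bounded in every $C^n$. By interpolation, all their $C^n$ norms are $O(r^{\delta_0})$, where $\delta_0=(\sigma_1-s)/2$. That is,
$$f=\mathcal O(|x|^{s+\delta_0}).$$
Note that $\delta_0<\min(s,z_0-s)$.

### Step 3: induction

By Step 2, $f$ has an expansion below $s+\delta_0$, with no terms. Suppose it has one below some $\gamma\ge s+\delta_0$. For $\gamma'<\gamma$, let $S$ be the corresponding finite sum. Then $f-S=\mathcal O(|x|^{\gamma'})$ and $S=\mathcal O(|x|^{s+\delta_0})$. Therefore
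$$|x|^{-s}(f^2-S^2)=\mathcal O(|x|^{\gamma'+\delta_0}),$$
$$|x|^{-s}\big(v^k-(\beta|x|^s+S)^k\big)=\mathcal O(|x|^{\gamma'+(k-2)s})\qquad(k\ge3).$$
The exponents in $|x|^{-s}S^2$ lie in $s+\Lambda$. So do those in $|x|^{-s}(\beta|x|^s+S)^k$ for $k\ge3$, when $s$ is a generator of $\Lambda$. Expanding $F$ to high order in (14), we see that $q$ has an expansion below $\gamma+\delta_0$.

By (M), (15) and Lemma 7, $f$ then has an expansion below $\min(\gamma+\delta_0,\gamma_*)$. Iterating proves the expansion in Theorem 2. If $u$ is even, only $\epsilon=0$ occurs, and so only even $j$ are needed.

Now let $F(t)=t^2$. Then $\min\Lambda=z_0-s$, so $f=\mathcal O(|x|^\gamma)$ for all $\gamma<z_0$. By (14), $\mathcal M_\epsilon q$ is holomorphic for $\operatorname{Re}z<2z_0-s$. By (15), at $z_0$ the function $\mathcal M_0f$ has at most a simple pole and $\mathcal M_1f$ is regular. Since $z_0<\gamma_*$ and $\Lambda$ is locally finite, (3) follows. ∎

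## 6. Proof of Theorem 3

With the normalisation $C=1$, each of the three kernels has the form $\hat K=(1-\rho)\hat H$. For the homogeneous, Whitham and Bessel kernels respectively,
$$\rho=0,\qquad\rho=1-\sqrt{\tanh|\xi|},\qquad\rho=1-\Big(\frac{\xi^2}{1+\xi^2}\Big)^{s/2}.$$
Define $\kappa$ by $\hat\kappa=\rho$. Put $\kappa_P=\sum_{n\in\mathbb Z}\kappa(\cdot+nP)$ and $\kappa_\infty=\kappa$.

**Lemma 8.** *The function $\kappa$ is even, nonnegative and integrable, and $\kappa''$ is a finite measure. For $0<P\le\infty$, the function $\kappa_P$ is nonincreasing on $(0,P/2)$.*

*Proof. Bessel kernel.* Cauchy's formula around the cut $[-1,0]$, in the variable $\xi^2$, gives
$$\rho(\xi)=\frac{\sin(\pi s/2)}\pi\int_0^1\Big(\frac t{1-t}\Big)^{s/2}\frac{dt}{\xi^2+t}.$$
So $\kappa$ is a mixture, with a finite positive weight, of the functions $e^{-\sqrt t|x|}/(2\sqrt t)$. The second derivative of each has total variation $2$, and $\int\kappa=\rho(0)=1$. Clearly $\kappa$ decreases on $(0,\infty)$. For $P<\infty$, the function $\kappa_P$ is convex on $(0,P)$ and symmetric about $P/2$, so it is nonincreasing on $(0,P/2)$.

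*Whitham kernel.* For $\xi>0$ put $T=\tanh\xi$. Then
$$\rho''=\frac{(1-T^2)(1+3T^2)}{4T^{3/2}}>0,\qquad\rho''''=\frac{1-T^2}{16T^{7/2}}\big(15-5T^2-51T^4+105T^6\big)>0 .$$
The last polynomial is positive because it equals $(15-12T^2)+T^2(105T^4-51T^2+7)$, and $51^2<4\cdot105\cdot7$.

By Pólya's criterion, $\kappa$ is nonnegative and integrable. Also $\xi^2\rho\in H^1(\mathbb R)$, so $\kappa''\in L^1$.

For monotonicity we use an argument of Fejér [F]. Let $P<\infty$, $\rho_k=\rho(2\pi k/P)$ and $\theta=2\pi x/P\in(0,\pi)$. Then $-\kappa_P'(x)$ is a positive multiple of $\sum_{k\ge1}k\rho_k\sin k\theta$. The fourth differences
$$d_n=\rho_n-4\rho_{n+1}+6\rho_{n+2}-4\rho_{n+3}+\rho_{n+4}$$
are nonnegative. By exponential decay, $\rho_k=\sum_{n\ge k}\binom{n-k+3}3d_n$. Hence
$$\sum_{k\ge1}k\rho_k\sin k\theta=\sum_{n\ge1}d_nS_n,\qquad S_n=\sum_{k=1}^n\binom{n-k+3}3k\sin k\theta .$$
For $|r|<1$,
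$$\sum_{n\ge1}S_nr^n=\frac{r(1-r^2)\sin\theta}{(1-r)^4(1-2r\cos\theta+r^2)^2}=\frac{r\sin\theta}{1-r^2}\left(\sum_{n\ge0}\frac{\sin^2\frac{(n+1)\theta}2}{\sin^2\frac\theta2}\,r^n\right)^2 .$$
The right side has nonnegative Taylor coefficients. So $S_n\ge0$, and $\kappa_P'\le0$ on $(0,P/2)$. Letting $P\to\infty$ with $x$ fixed, the Riemann sums give
$$-\kappa'(x)=\frac1\pi\int_0^\infty\xi\rho(\xi)\sin(x\xi)\,d\xi\ge0\qquad(x>0).\qquad∎$$

Put $W=\kappa*u-(\kappa*u)(0)$. In case 1 of Theorem 3, $W=0$. In case 2, $W$ is even and bounded with bounded second derivative, so $W=O(x^2)$.

We claim that $W\ge0$ in case 2. On one period, $\sup u-u$ is a positive superposition of indicator functions of intervals $(-l,l)$ with $l\le P/2$. By Lemma 8, each integral $\int_{-l}^l\kappa_P(x-y)\,dy$ is largest at $x=0$. So $\kappa*u$ is smallest at $0$, as claimed.

For fixed $x$ we have $D_xK=D_xH-\kappa*D_xH$, because both sides are integrable and have the same Fourier transform. Since $\int_0^\infty\Phi=0$, equation (4) becomes
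$$\overline{u^2}(x)=x^s\int_0^\infty\Phi(\tau)\,(\bar u-W)(\tau x)\,d\tau\qquad(x>0).$$
Now put $f=u-\beta|x|^s$, without a cutoff. By (13) and $m_0(s)=\beta$,
$$2\beta\bar f(x)+x^{-s}\overline{f^2}(x)=\int_0^\infty\Phi(\tau)\,(\bar f-W)(\tau x)\,d\tau .$$

By (3) and the boundedness of $u$, we have $|f|\lesssim\min(|x|^{z_0},|x|^s)$. For $s<z<z_0$ we may therefore multiply by $x^{-z-1}$ and integrate, with all integrals absolutely convergent. By (13),
$$\big(2\beta-m_0(z)\big)\int_0^\infty\bar f\,x^{-z-1}dx=-\int_0^\infty\Big(x^{-s}\overline{f^2}+m_0(z)W\Big)x^{-z-1}dx .$$
By (3), the integral on the left is $a/(z_0-z)+O(1)$ as $z\uparrow z_0$. The right side converges by dominated convergence, since $s<z_0<2$. We obtain the exact formula
$$a=-\frac1{m_0'(z_0)}\int_0^\infty\Big(x^{-s}\,\overline{(u-\beta|x|^s)^2}+2\beta W\Big)\frac{dx}{x^{1+z_0}} .$$
Here $m_0'(z_0)>0$ by Lemma 7, and $W\ge0$. Finally, $u\not\equiv\beta|x|^s$ because $u$ is bounded. Hence $a<0$. ∎
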